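# Indexability in promotion contests with sabotage and private information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An organization rotates a scarce task among its workers to find out whom to promote. The promotion is the only reward it can offer. I solve for the optimal contest when idle workers can sabotage the one in charge, and when any subset of the workers observe their performance privately. The optimum is an index contest, for any number of heterogeneous workers whose types are diffusions that do not depreciate. A worker whose performance is verifiable faces an absolute standard. A worker who reports his own performance is promoted by lottery, at a constant rate while he holds the task. Under a collusion-proofness requirement, the lottery result extends to general learning processes in discrete time, including correlated ones. The threat of sabotage is essential: without it the index contest can be suboptimal, contrary to the main theorem of Durandard (2023).

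## Introduction

A firm that wants to promote its best worker must first let the candidates show what they can do. Revealing assignments are scarce and demanding, and often the promotion is the only reason to accept them. The firm therefore faces a multi-armed bandit whose arms must be paid out of a single prize, and awarding the prize ends exploration. Does a simple index rule still solve this problem?

Durandard (2023) formulates the question and answers yes. In his *index contest*, each worker has a priority and a promotion threshold that depend only on his own record. Two problems remain. First, the optimality claim is not correct as stated. Section 3 gives a counterexample with two workers and Brownian learning. The principal does better by asking one worker for extra effort and repaying him only if his rival turns out to be bad, when promoting him costs her nothing. Second, performance must be verifiable. His conclusion leaves open the optimal mechanism when workers observe outcomes privately.

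The contest that beats the index has a well-known defect: it rewards a worker for his rival's failure. Colleagues can often bring about such failures at no cost, for instance by withholding help. I therefore study *sabotage-proof* contests, in which no worker gains when the one in charge performs worse. This is a one-sided incentive constraint. The principal may still make promises to several workers at once, use joint lotteries, and condition each worker's treatment on everyone's record.

My main result, Theorem 2.2, solves this problem exactly, with verifiable and private performance treated together. The optimum is an index contest. If a worker's performance is verifiable, he faces Durandard's threshold. If it is private, he is promoted at a Poisson rate equal to his cost of effort divided by the prize, whatever he reports. His reports determine only how long he keeps the task. Under pure learning, his priority is the ordinary Gittins index, computed with the promotion rate added to the discount rate.

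Theorem 5.2 takes the private-information result further. In discrete time, with a requirement that rules out collusion over reports, the same lottery is optimal for general learning processes. Abilities may be correlated, and the skills of idle workers may decay.

The main difficulty is that promises link the workers. A promise to one of them limits what can be offered to the others, and its cost depends on how good they prove to be. I construct a lower bound on this cost that is a convex function of the principal's best alternative to the worker. Trying a rival spreads out this alternative and so raises the bound. To lower it, the principal would have to shrink the promise when the rival does well, which invites sabotage. So she never benefits from sending a worker to the bench with an unpaid claim.

The results have limits. I do not characterize the optimum when sabotage is impossible. With verifiable performance, I treat diffusions and not jump processes. With private performance, I assume that the cost of effort does not depend on the type.

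Section 1 presents the model and Section 2 the main result. Section 3 shows why sabotage matters. Section 4 contains the proof, Section 5 the extensions, and Section 6 concludes. Single-worker calculations are in Appendix A.

**Literature:** The closest paper is Durandard (2023). The model with verifiable types and the index contest for that case are his. The single-worker threshold, which falls with the running minimum of the evidence, is due to McClellan (2022). My contributions are the optimality theorem for several workers, the method that proves it, and the solution under private information.

On the bandit side, I use the product formula of Whittle (1980) and the continuous-time constructions of Karatzas (1984), Mandelbaum (1987), and El Karoui and Karatzas (1997). When an arm can be selected irreversibly, index rules are optimal only under special conditions, even without incentive constraints (Glazebrook 1979; Doval 2018; Ke and Villas-Boas 2019). Whittle's formula remains an upper bound for controlled arms (Brown and Smith 2013), but that bound does not account for promises that tie the arms together. With transfers, index rules survive private information (Kakade, Lobel, and Nazerzadeh 2013; Pavan, Segal, and Toikka 2014). Here there are no transfers.

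The idea that sabotage restrains relative performance evaluation goes back to Lazear (1989). Chen (2003) and Münster (2007) study sabotage in promotion tournaments. The requirement in Section 5.2 is a dynamic version of the externality-freeness of Bierbrauer, Ockenfels, Pollak, and Rückert (2017). Dynamic allocation without money is studied by Li, Matouschek, and Powell (2017) and by de Clippel, Eliaz, Fershtman, and Rozen (2021), in models without an irreversible prize. I express incentive constraints through continuation values, as in Sannikov (2008).

## 1 Model

A principal (she) and $N$ workers (he) interact in continuous time and discount at rate $r>0$.

### 1.1 Workers' types

Worker $i$'s type $X^i$ starts at $x^i$ and moves only while he works. It then follows a diffusion on an open interval $I^i$, with generator
$$L^if=\tfrac12(\sigma^i)^2f''+\mu^if'.$$
While he works, the principal earns the flow $\pi^i(X^i)$ and he bears the flow cost $\theta^i(X^i)$. I normalize his value of promotion to one, so $\theta^i$ is the cost of effort relative to the prize. A promoted worker keeps the task forever, which is worth
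$$F^i(x)=\mathbb E_x\int_0^\infty e^{-rt}\pi^i(X^i_t)\,dt$$
to the principal. She may instead take an outside option worth $W>0$.

**Assumption 1.** The functions $\mu^i,\sigma^i,\pi^i,\theta^i$ are smooth, $\sigma^i>0$, and both ends of $I^i$ are natural boundaries. The payoff $\pi^i$ is nonnegative and strictly increasing, and $F^i$ is finite. The cost $\theta^i$ is positive and nonincreasing.

**Assumption 2 (No depreciation).** $\pi^i\le rF^i$.

Since $(L^i-r)F^i=-\pi^i$, Assumption 2 says that $L^iF^i\ge0$. It holds whenever $\pi^i(X^i)$ is a submartingale. This covers both learning about a fixed ability and the accumulation of skills.

### 1.2 Contests and payoffs

A **contest** is defined on a probability space with a public filtration $(\mathcal G_t)$, which satisfies the usual conditions and may carry arbitrary lotteries. It specifies:

- progressively measurable shares of the task $\alpha^i_t\ge0$, with $\sum_i\alpha^i_t\le1$;
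- a stopping time $\tau\le\infty$, after which $\alpha=0$;
- on $\{\tau<\infty\}$, a $\mathcal G_\tau$-measurable decision $d\in\{0,1\}^{N+1}$ with exactly one nonzero entry.

Here $d^i=1$ promotes worker $i$, and $d^0=1$ takes the outside option. The types are continuous adapted processes with
$$dX^i=\mu^i\alpha^i\,dt+dM^i,\qquad d\langle M^i,M^j\rangle=\mathbf 1_{\{i=j\}}(\sigma^i)^2\alpha^i\,dt,$$
where the $M^i$ are local martingales. The principal's payoff is
$$\Pi=\mathbb E\Big[\sum_i\int_0^\tau e^{-rt}\pi^i(X^i_t)\alpha^i_t\,dt+e^{-r\tau}\Big(d^0W+\sum_id^iF^i(X^i_\tau)\Big)\Big].$$
For $t\le\tau$, worker $i$'s continuation value, or *promise*, is
$$U^i_t=\mathbb E\Big[e^{-r(\tau-t)}d^i-\int_t^\tau e^{-r(s-t)}\theta^i(X^i_s)\alpha^i_s\,ds\,\Big|\,\mathcal G_t\Big].$$

Effort is observable, and a worker can always quit and get zero. As in Durandard (2023), a contest is **implementable** if $U^i_t\ge0$ for all $i$ and $t$. In an implementable contest,
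$$\sum_iU^i_t\le1,\qquad U^i_\tau=d^i,\qquad U^i_t-\int_0^t(rU^i_s+\theta^i\alpha^i_s)\,ds\ \text{ is a local martingale on }[0,\tau].\tag{1}$$

### 1.3 Information and sabotage

Each worker is either **verifiable** or **private**. A verifiable worker's type is public. A private worker alone observes his type, which he reports publicly by cheap talk. The principal does not observe the flow payoffs he generates, and his cost $\theta^i$ is constant.

Define the sensitivity $\beta^{ij}$ of $i$'s promise to $j$'s performance by
$$d\langle U^i,X^j\rangle=\beta^{ij}(\sigma^j)^2\alpha^j\,dt.$$
By Girsanov's theorem, covertly adding $b_t\alpha^j_t$ to the drift of $X^j$ changes $i$'s payoff at rate $\beta^{ij}_tb_t\alpha^j_t$. A worker can choose $b\le0$ for a rival by sabotaging him. A private worker can choose any $b$ for his own reported type.

**Definition 1.** A contest is **sabotage-proof** if $\beta^{ij}\ge0$ for all $i\ne j$. It is **truthful** if $\beta^{ii}=0$ for every private worker. It is **admissible** if it is implementable, sabotage-proof, and truthful.

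The principal maximizes $\Pi$ over admissible contests.

### 1.4 Discussion of the model

Definition 1 imposes only local incentive constraints. This is enough, because the optimal contest withstands global deviations too: sabotage leaves the saboteur's payoff unchanged, and a private worker gets zero under every reporting strategy.

When $N=1$, sabotage-proofness is vacuous. For larger $N$, it amounts to assuming that sabotage is free and that the principal must deter it. Section 5.1 allows sabotage to be costly.

## 2 Main Result

### 2.1 The index contest

I first describe each worker's trial, dropping the superscript $i$.

For a *verifiable* worker, let $u(\cdot\,;m)$ solve
$$(L-r)u=\theta,\qquad u(m;m)=u_x(m;m)=0.$$
His **promotion threshold** $P(m)>m$ is defined by $u(P(m);m)=1$. It is the most demanding target he will work toward if he gets nothing upon falling to $m$. Let $D(\cdot\,;m)$ solve
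$$(L-r)D=0,\qquad D(m;m)=1,\qquad D(P(m);m)=0,$$
and let $H>0$ solve $H'(m)/H(m)=D_x(m;m)$.

For a *private* worker, let $H$ be the positive decreasing solution of $LH=(r+\theta)H$.

In both cases the scale of $H$ is irrelevant. For $p<x$, the ratio $H(x)/H(p)$ is the discounted probability that the worker falls from $x$ to $p$ before being promoted. Set
$$k=\frac{(L-r)H}{H},\qquad \gamma=-\frac{F'}{H'},\qquad \Gamma=F+\gamma H.$$
I call $\Gamma$ the worker's **index**.

**Lemma 2.1.** These functions are well defined and smooth. Moreover:

(a) $H'<0$, and $H\to\infty$ at the left end of $I$. For a private worker $k=\theta$, and for a verifiable worker $0<k<\theta$.

(b) $\gamma>0$, $\gamma'>0$, and $\gamma\to0$ at the left end of $I$. Also $\Gamma'=\gamma'H>0$.

The proof is in Appendix A.1. Write $m^i_t=\min_{s\le t}X^i_s$.

**Definition 2.** The **index contest**

1. gives the task to a worker with the highest $\Gamma^i(m^i_t)$;
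2. promotes a verifiable worker when $X^i_t=P^i(m^i_t)$, and a private worker at Poisson rate $\theta^i\alpha^i_t$;
3. takes the outside option when $\max_i\Gamma^i(m^i_t)\le W$.

Appendix A.2 constructs the delegation rule. Appendix A.3 checks that this is Durandard's contest when all workers are verifiable.

### 2.2 Optimality

Let $a(z)=1/H(\Gamma^{-1}(z))$ on the range of $\Gamma$, and $a(z)=0$ elsewhere. By Lemma 2.1,
$$\int_{-\infty}^{\Gamma(m)}a(z)\,dz=\gamma(m),\qquad H(x)a(z)\le1\ \text{ if }x\ge m\text{ and }z<\Gamma(m).\tag{2}$$
For $x\ge m$, define
$$A(z;x,m)=\begin{cases}H(x)a(z)&\text{if }z<\Gamma(m),\\ 1&\text{if }z\ge\Gamma(m).\end{cases}$$

**Theorem 2.2.** *Under Assumptions 1 and 2, the index contest is admissible and maximizes the principal's payoff among all admissible contests. Its value is*
$$\Pi^*=W+\int_W^\infty\Big(1-\prod_{i=1}^NA^i(z;x^i,x^i)\Big)dz.$$

By (2), $A^i(\cdot\,;x^i,x^i)$ is the distribution function of a nonnegative random variable $\kappa^i$ with mean $F^i(x^i)$. Taking these variables to be independent,
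$$\Pi^*=\mathbb E\max\{W,\kappa^1,\dots,\kappa^N\}.\tag{3}$$

### 2.3 Features of the index contest

**Merit without evidence.** A private worker's reports do not affect his promotion rate while he holds the task. Good workers are promoted more often because they keep the task longer. For example, let the type be the belief that the worker is good, with $\mu=0$, $\sigma(x)=\nu x(1-x)$, and $\pi(x)=rx$. Then
$$\Gamma(x)=\frac{(1+\chi)x}{x+\chi},\qquad\text{where }\chi>0\text{ solves }\tfrac12\nu^2\chi(1+\chi)=r+\theta.$$
This is the usual Gittins index at discount rate $r+\theta$.

**Incentives act as a hazard.** The index and the value depend on a worker's costs and on verifiability only through $k$. A verifiable worker is worth exactly what he would be worth if he were promoted by lottery at rate $k(X)$.

**The value of verifiability.** Suppose the type is a driftless Brownian motion and $\theta$ is constant. Then $u=(\theta/r)(\cosh(c(x-m))-1)$ with $c=\sqrt{2r}/\sigma$, which gives
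$$k=\frac{\theta^2}{2\theta+r}.$$
Making performance verifiable is thus equivalent to multiplying the prize by $2+r/\theta$.

## 3 The role of sabotage

Sabotage-proofness cannot be dropped from Theorem 2.2.

**Proposition 3.1.** *There is an environment with two verifiable workers and Brownian learning in which an implementable contest yields strictly more than $\Pi^*$.*

*Proof.* Let $\mu^i=0$, $\sigma^i(x)=\nu^ix(1-x)$, $x^i=\frac12$, and $\theta^i=\theta$. Set $\nu^1=1$ and $\pi^1(x)=rx$. Let $v=\Gamma^1(\frac14)$, $\bar\gamma=\gamma^1(\frac14)$, and $\pi^2(x)=rvx$. By Theorem 2.2, worker 1 alone, with type $x\ge\frac14$ and outside option $v$, is worth
$$V(x)=x+\bar\gamma H^1(x).$$

With worker 2 alone and outside option $v$, no contest yields more than $v$. So (3) implies $\kappa^2\le v$. Since $\mathbb E\kappa^2=v/2$, convexity gives, for every $\nu^2$,
$$\Pi^*\le W+\tfrac12\mathbb E\kappa^1+\tfrac12\mathbb E\max\{\kappa^1,v\}=W+\tfrac12+\tfrac12\bar\gamma H^1(\tfrac12).$$

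Now consider the following contest.

1. Worker 1 works until $\rho$, the earlier of a date $t_0>0$ and his exit from $(\frac14,\frac34)$.
2. Worker 2 works for a time $\varepsilon$. He is then promoted with probability $\theta\varepsilon e^{r\varepsilon}$.
3. Otherwise, if $X^2<\frac12$, worker 1 is promoted. If $X^2\ge\frac12$, worker 1 starts afresh the single-worker index contest for outside option $v$, with the promotion of worker 2 replacing that option.

The lottery in stage 2 covers worker 2's costs. During stage 1, worker 1's promise is at least
$$\tfrac12(1-\theta\varepsilon e^{r\varepsilon})e^{-r(t_0+\varepsilon)}-\theta t_0,$$
and afterwards it is nonnegative. So the contest is implementable for small $t_0$ and $\varepsilon$.

Fix $t_0$, set $\nu^2=1/\varepsilon$, and let $\varepsilon\to0$. Stage 2 then reveals worker 2's ability instantly, and the payoff converges to
$$\mathbb E\Big[\int_0^\rho e^{-rt}rX^1_t\,dt+e^{-r\rho}\,\frac{X^1_\rho+V(X^1_\rho)}2\Big]=\tfrac12+\tfrac12\bar\gamma H^1(\tfrac12)+\tfrac12\bar\gamma\,\mathbb E\int_0^\rho e^{-rt}(k^1H^1)(X^1_t)\,dt.$$
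The last term is positive and does not depend on $W$. Choosing $W$ smaller than it, and then $\varepsilon$ small, proves the claim. ∎

Brownian learning is one of the leading cases of Durandard's theorem, so that theorem needs an additional hypothesis. His proof reduces attention to contests in which a worker's promotion time depends only on his own record. The contest above is not of that kind, and it gives worker 1 a reason to make worker 2 fail.

## 4 Proof of Theorem 2.2

The proof has five steps.

- Section 4.1 prices a promise to a single worker.
- Section 4.2 constructs a process $\Psi$ that bounds the principal's value when she owes nothing.
- Section 4.3 assigns a *burden* to each promise and bounds its drift from below.
- Section 4.4 subtracts the burdens from $\Psi$ to obtain the upper bound.
- Section 4.5 shows that the index contest attains the bound.

All processes are considered on $[0,\tau]$. I write $d\zeta\doteq d\zeta'$ if $\zeta-\zeta'$ is a local martingale, and $d\zeta\succeq d\zeta'$ if it is a local submartingale.

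### 4.1 The price of a promise

**Lemma 4.1.** For each worker there is a continuous function $R(x,y)$ on $I\times[0,\infty)$, smooth for $y>0$, with the following properties.

(a) $R(x,0)=0$, $R(x,1)=H(x)$, $R_y>0$, and $R_{yy}\ge0$. Consequently $R\le yR_y$, and $R\le yH$ for $y\le1$.

(b) For $y>0$,
$$\mu R_x+\tfrac12\sigma^2(R_{xx}+2bR_{xy}+b^2R_{yy})+(ry+\theta)R_y\ge rR+kH.$$
This holds for every real $b$ if the worker is verifiable, and for $b=0$ if he is private.

(c) For a verifiable worker and $x\ge m$, $R(x,u(x;m))=H(x)-H(m)D(x;m)$. For a private worker, $R=yH$.

The proof is in Appendix A.1. Roughly, a promise $y$ costs the principal at least as much as an immediate lottery that promotes the worker with probability $R/H$.

### 4.2 The value without promises

Fix any contest. From now on, $F^i,H^i,k^i,\pi^i$ and the derivatives of $F^i,H^i$ are evaluated at $X^i_t$. The functions $\gamma^i$ and $\Gamma^i$ are evaluated at $m^i_t$, and $A^i(z)=A^i(z;X^i_t,m^i_t)$. Define
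$$\Delta^i=F^i+\gamma^iH^i-\Gamma^i.$$
As a function of $(x,m)$, $\Delta$ vanishes at $x=m$. Its $x$-derivative is
$$F'(x)+\gamma(m)H'(x)=(\gamma(x)-\gamma(m))\,|H'(x)|\ge0.\tag{4}$$
So $\Delta^i\ge0$. Its $m$-derivative is $\gamma'(m)(H(x)-H(m))$, which vanishes whenever the minimum moves. Also, $A^i(z)$ equals $a^i(z)H^i$ until that process reaches one, and is constant afterwards. Hence
$$d\Delta^i=dF^i+\gamma^idH^i,\qquad dA^i(z)=\mathbf 1_{\{z<\Gamma^i\}}a^i(z)\,dH^i.\tag{5}$$

Now define
$$\Psi=W+\sum_j\Delta^j+\int_W^\infty\Big(1-\prod_jA^j(z)\Big)dz,\qquad S^i(z)=1-\mathbf 1_{\{z\ge W\}}\prod_{j\ne i}A^j(z),$$
$$G^i=\int_{-\infty}^{\Gamma^i}a^i(z)S^i(z)\,dz,\qquad J^i=\int_{\Gamma^i}^\infty S^i(z)\,dz+\sum_{j\ne i}\Delta^j.$$
Then $\Psi_0=\Pi^*$, $\Psi\ge W$, and $G^i,J^i\ge0$. One can read $S^i(z)$ as the probability that the best alternative to worker $i$ exceeds $z$.

**Lemma 4.2.**

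(a) $\Psi=F^i+H^iG^i+J^i$ for every $i$.

(b) $d\Psi=\sum_j(dF^j+G^jdH^j)$.

(c) There are continuous nondecreasing processes $Z^i$, growing only when $m^i$ falls, and processes $\xi^{ij},\eta^{ij}$ with $0\le H^i\xi^{ij}\le\eta^{ij}\le\gamma^j$, such that
$$dG^i=-\sum_{j\ne i}\xi^{ij}dH^j-\frac{dZ^i}{H^i},\qquad dJ^i=\sum_{j\ne i}(dF^j+\eta^{ij}dH^j)+dZ^i.$$

*Proof.* (a) Take $\bar z$ above $W$ and all the $\Gamma^j$. By (2), $\int_{-\infty}^{\bar z}A^i\,dz=\Delta^i-F^i+\bar z$. Therefore
$$F^i+H^iG^i+J^i=F^i+\int_{-\infty}^{\bar z}A^iS^i\,dz+\sum_{j\ne i}\Delta^j=\sum_j\Delta^j+\bar z-\int_W^{\bar z}\prod_jA^j\,dz=\Psi.$$

(b) Distinct types have zero covariation, so (5) and the product rule give the differential of $\prod_jA^j(z)$. The integrands vanish outside a bounded range of $z$ and are locally bounded, so the stochastic Fubini theorem applies (Protter 2005, Chapter IV). The coefficient of $dH^j$ in $d\Psi$ is
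$$\gamma^j-\int\mathbf 1_{\{W\le z<\Gamma^j\}}a^j(z)\prod_{l\ne j}A^l(z)\,dz=G^j.$$

(c) In the same way, $dS^i(z)=-\sum_{j\ne i}q^{ij}(z)\,dH^j$, where
$$q^{ij}(z)=\mathbf 1_{\{W\le z<\Gamma^j\}}a^j(z)\prod_{l\ne i,j}A^l(z)\ge0,\qquad\int q^{ij}\,dz\le\gamma^j.$$
Put
$$\xi^{ij}=\int_{-\infty}^{\Gamma^i}a^iq^{ij}\,dz,\qquad\eta^{ij}=\gamma^j-\int_{\Gamma^i}^\infty q^{ij}\,dz.$$
By (2), $\eta^{ij}\ge\int_{-\infty}^{\Gamma^i}q^{ij}\,dz\ge H^i\xi^{ij}$.

It remains to account for the moving endpoint $\Gamma^i$. Let $\rho(z)$ be the time at which $\Gamma^i$ falls to $z$. At that time, level $z$ leaves the integral defining $G^i$ and enters the one defining $J^i$, and $a^i(z)=1/H^i$. Applying the product rule level by level and then Fubini's theorem gives the stated equations, with
$$Z^i_t=\int_{\Gamma^i_t}^{\Gamma^i_0}S^i_{\rho(z)}(z)\,dz.\qquad∎$$

By part (b), $d\Psi\doteq\sum_j\alpha^j\big(rF^j-\pi^j+(r+k^j)H^jG^j\big)dt$. Using part (a),
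$$d\Psi\doteq\sum_j\alpha^j\big(r(\Psi-J^j)-\pi^j+k^jH^jG^j\big)\,dt.\tag{6}$$
The last term is the gain the principal would make if work did not have to be paid for. The next step shows that promises take this gain away.

### 4.3 The burden of a promise

Let the contest be admissible. Since $R$ need not be smooth at $y=0$, fix $\varepsilon>0$ and set $Y^i_t=U^i_t+\varepsilon e^{rt}$. By (1), $dY^i\doteq(rY^i+\theta^i\alpha^i)\,dt$. Write $R^i=R^i(X^i,Y^i)$, and define the **burden**
$$B^i=R^iG^i+Y^iJ^i.$$

**Lemma 4.3.** Let $\varrho^i=(R^i/H^i-Y^i)^+$ and $dC^i=dZ^i+\sum_{j\ne i}\alpha^j\gamma^jL^jH^j\,dt$. Then
$$dB^i\succeq(rB^i+\alpha^ik^iH^iG^i)\,dt-\varrho^i\,dC^i.$$

*Proof.* The processes $G^i$ and $J^i$ are continuous. The product rule splits $dB^i$ into three groups of terms.

*Changes in the promise.* Apply Itô's formula to $R^i$. Because $R$ is convex in $y$, the jumps of $Y^i$ contribute a nondecreasing term. So does the part of its continuous quadratic variation in excess of $(\beta^{ii}\sigma^i)^2\alpha^i\,dt$. The remaining drift is $\alpha^i$ times the left side of Lemma 4.1(b) at $b=\beta^{ii}$, plus $(1-\alpha^i)rY^iR^i_y$. Truthfulness and Lemma 4.1 give
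$$dR^i\succeq(rR^i+\alpha^ik^iH^i)\,dt.$$
Since $dY^i\succeq rY^i\,dt$ as well,
$$G^idR^i+J^idY^i\succeq(rB^i+\alpha^ik^iH^iG^i)\,dt.$$

*Changes in the alternatives.* By Lemma 4.2(c),
$$R^idG^i+Y^idJ^i\doteq\sum_{j\ne i}\alpha^j\big[Y^iL^jF^j+(Y^i\eta^{ij}-R^i\xi^{ij})L^jH^j\big]dt+\Big(Y^i-\frac{R^i}{H^i}\Big)dZ^i.$$
We have $L^jF^j\ge0$ by Assumption 2, and $L^jH^j>0$ by Lemma 2.1. Also,
$$R^i\xi^{ij}\le(Y^i+\varrho^i)\eta^{ij}\le Y^i\eta^{ij}+\varrho^i\gamma^j.$$
So the right side is at least $-\varrho^i\,dC^i$.

*Covariations.* These equal
$$d\langle R^i,G^i\rangle+d\langle Y^i,J^i\rangle=\sum_{j\ne i}\beta^{ij}w^{ij}(\sigma^j)^2\alpha^j\,dt,\tag{7}$$
where
$$w^{ij}=R^i_y\,\xi^{ij}\,|(H^j)'|+(F^j)'+\eta^{ij}(H^j)'.$$
Since $\eta^{ij}\le\gamma^j$, (4) gives $w^{ij}\ge0$. Sabotage-proofness then makes (7) nonnegative. ∎

Equation (7) is the only place where the upper bound uses sabotage-proofness.

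### 4.4 The upper bound

Let $\Phi^\varepsilon=\Psi-\sum_iB^i$. The terms $\alpha^ik^iH^iG^i$ in (6) and Lemma 4.3 cancel. Since $\Psi,J^i\ge0$ and $\sum_i\alpha^i\le1$,
$$d\Phi^\varepsilon\preceq\Big(r\Phi^\varepsilon-\sum_i\alpha^i\pi^i\Big)dt+\sum_i\varrho^i\,dC^i.$$

Let $\tau_n$ be the minimum of $\tau$, $n$, and the exit time of $X$ from the $n$th member of an increasing sequence of compact boxes exhausting $\prod_iI^i$. On $[0,\tau_n]$, the processes $\Phi^\varepsilon$, $\pi^i$, and $C^i$ are bounded. Since $\Phi^\varepsilon_0\le\Psi_0=\Pi^*$,
$$\mathbb E\Big[e^{-r\tau_n}\Phi^\varepsilon_{\tau_n}+\sum_i\int_0^{\tau_n}e^{-rt}\pi^i\alpha^i\,dt\Big]\le\Pi^*+\sum_i\mathbb E\int_0^{\tau_n}\varrho^i\,dC^i.$$
Let $\varepsilon\to0$. Because $U^i\le1$, Lemma 4.1(a) and continuity imply that $\varrho^i\to0$ uniformly on $[0,\tau_n]$. So the inequality holds without the error term for $\Phi=\Phi^0$.

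For $\varepsilon=0$, Lemmas 4.1(a) and 4.2(a) give $B^i\le U^i(\Psi-F^i)$, with equality if $U^i\in\{0,1\}$. Together with (1), this has three consequences:

- $\Phi\ge(1-\sum_iU^i)\Psi\ge0$;
- $\Phi_\tau=F^i$ if worker $i$ is promoted;
- $\Phi_\tau=\Psi_\tau\ge W$ if the outside option is taken.

On $\{\tau<\infty\}$ we have $\tau_n=\tau$ for large $n$. Fatou's lemma now gives $\Pi\le\Pi^*$.

### 4.5 The index contest attains the bound

By Appendix A.2, the index contest has the following properties at almost every $t<\tau$:

- $\sum_i\alpha^i=1$;
- if $\alpha^i>0$, then $\Gamma^i=\max_j\Gamma^j>W$;
- if $X^i>m^i$, then $\alpha^i=1$.

So whenever $i$ works, his rivals are at their running minima, and $J^i=0$.

*Admissibility.* For a verifiable worker, $u_m(m;m)=0$, and $u(X^i;m^i)=0$ unless $\alpha^i=1$. Hence
$$du(X^i;m^i)\doteq(ru+\theta^i\alpha^i)\,dt.$$
This process lies in $[0,1]$ and equals $d^i$ at $\tau$, so $U^i=u(X^i;m^i)$. For a private worker, the promotion hazard offsets the flow cost exactly, so $U^i=0$ before $\tau$. Thus all promises are nonnegative, $\beta^{ij}=0$ for $i\ne j$, and $\beta^{ii}=0$ for private workers. These computations do not involve the drifts of the rivals' types or of a private worker's reports. This justifies the claim about global deviations in Section 1.4.

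*Payoff.* Take $\varepsilon=0$. I claim that
$$dB^i\doteq(rB^i+\alpha^ik^iH^iG^i)\,dt.\tag{8}$$
For a verifiable worker, Lemma 4.1(c) gives $R^i=H(X^i)-H(m^i)D(X^i;m^i)$. The $m$-derivative of this expression vanishes at $x=m$, so $dR^i\doteq(rR^i+\alpha^ik^iH^i)\,dt$. When $X^i>m^i$, $G^i$ is locally constant and $J^i=0$. When $X^i=m^i$, $R^i=U^i=0$. Also $\langle R^i,G^i\rangle=0$. This proves (8).

For a private worker, $B^i$ is zero until he is promoted. It then jumps to $H^iG^i$, and it does so with intensity $\theta^i\alpha^i=k^i\alpha^i$. This proves (8) again.

By (6) and (8), $e^{-rt}\Phi_t+\sum_i\int_0^te^{-rs}\pi^i\alpha^i\,ds$ is a local martingale. When the outside option is taken, all workers are at their minima with indices at most $W$, so $\Phi_\tau=W$.

It remains to check integrability. Since $\Delta^j\le F^j$, we have $0\le\Phi\le\text{const}+\sum_jF^j$. Let $\hat X^j$ be $j$'s type when he works without interruption. By Assumption 2, $F^j(\hat X^j)$ is a nonnegative submartingale. By optional sampling, at stopping times bounded by $t$ the variable $F^j(X^j)$ is dominated by a conditional expectation of $F^j(\hat X^j_t)$. Moreover $e^{-rt}\mathbb EF^j(\hat X^j_t)\to0$, because $F^j$ is finite. So the local martingale is a martingale, and letting $t\to\infty$ gives $\Pi=\Phi_0=\Pi^*$. ∎

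## 5 Extensions

### 5.1 Costly sabotage

Suppose that lowering a rival's drift costs $c>0$ per unit. Deterring sabotage then requires only $\beta^{ij}\ge-c$. Let
$$K=\max_i\sup_x\frac{R^i_y(x,1)}{H^i(x)},\qquad K'=\max_j\sup_x\,\sigma^j(x)^2(F^j)'(x).$$
Note that $K\ge1$, with equality if all workers are private.

**Proposition 5.1.** *If $K$ and $K'$ are finite, every implementable and truthful contest with $\beta^{ij}\ge-c$ for $i\ne j$ yields at most $\Pi^*+c(N-1)KK'/r$.*

*Proof.* In (7), use $H^i\xi^{ij}\le\eta^{ij}$ and $\eta^{ij}|(H^j)'|\le(F^j)'$. These give $w^{ij}\le K(F^j)'$, up to an error that vanishes with $\varepsilon$ uniformly on $[0,\tau_n]$. The sum of (7) over $i$ is therefore at least $-c(N-1)KK'\,dt$, up to the same kind of error. The rest of Section 4.4 is unchanged. ∎

### 5.2 General type processes under private information

When all workers are private, neither continuous paths nor independence is needed to find the optimal promotion rule.

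Let time be discrete, with discount factor $\delta$. The state $s$ lies in a countable set and may record all past signals. Each period begins with a public lottery. The principal then promotes a worker, takes $W$, or assigns the task to some worker $j$. In the last case she earns $(1-\delta)\pi^j(s)$, where $\pi^j$ is bounded, and he pays $\theta^j\in(0,\delta)$. He privately observes the next state, drawn from a kernel $Q^j(s,\cdot)$, and reports it publicly.

Promoting $j$ is worth $F^j$, the bounded solution of $F^j=(1-\delta)\pi^j+\delta Q^jF^j$. I assume
$$Q^jF^j\ge F^j,\qquad Q^jF^i\le F^i\quad\text{for }i\ne j.\tag{9}$$
Both hold with equality under Bayesian learning about fixed abilities, whatever their correlation. They also allow for training on the task and for decay while idle.

Call a contest **externality-free** if, at every history, the vector of continuation values at the start of the next period does not depend on the report.

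With independent types, this condition follows from truthfulness and immunity to bribes. After a false report, $j$ can simulate his later signals from the reported state. This gives every worker exactly the continuation value attached to that report. Truthfulness therefore makes $j$ indifferent among reports, and any rival who had a preference could buy $j$'s report for an arbitrarily small sum. With correlated types, I impose the condition directly.

Let $b^j=(1-\delta)\pi^j+\theta^jQ^jF^j$, and let $V$ be the unique bounded solution of
$$V=\max\Big\{W,\ \max_j\big[b^j+(\delta-\theta^j)Q^jV\big]\Big\}.\tag{10}$$
This decision problem has no incentive constraints and no promises.

**Theorem 5.2.** *Under (9), the best implementable externality-free contest has value $V(s_0)$. It follows a maximizer in (10) and, after each period in which $j$ works, promotes him with probability $\theta^j/\delta$.*

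*Proof.* Write $\delta_j=\delta-\theta^j$. Then $F^j=b^j+\delta_jQ^jF^j$, so $V\ge F^j$. For a vector of promises $y\ge0$ with $|y|=\sum_iy^i\le1$, define
$$\Phi(s,y)=(1-|y|)V(s)+\sum_iy^iF^i(s).$$
This function is affine in $y$, so lotteries preserve its expectation. It equals $F^i$ when $i$ is promoted, and it is at least $W$ when the outside option is taken.

Suppose $j$ works when the promises are $y$. Externality-freeness forces next period's promises to be $y'=(y+\theta^je_j)/\delta$ after every report, where $e_j$ is the $j$th unit vector. In particular $|y|\le\delta_j$. I claim that
$$(1-\delta)\pi^j+\delta\,\mathbb E\Phi(s',y')=b^j+(\delta_j-|y|)Q^jV+\sum_iy^iQ^jF^i\le\Phi(s,y).$$
Both sides are affine in $y$, so it is enough to check the vertices of $\{y\ge0:|y|\le\delta_j\}$.

- At $y=0$, the inequality follows from (10).
- At $y=\delta_je_j$, the left side is $F^j$, which is at most $(1-\delta_j)V+\delta_jF^j$.
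- At $y=\delta_je_i$ with $i\ne j$, (9) gives $b^j\le(1-\delta_j)F^j\le(1-\delta_j)V$ and $Q^jF^i\le F^i$.

Discounted $\Phi$ plus accumulated payoffs is thus a bounded supermartingale. The principal earns at most $\mathbb E\Phi(s_0,y_0)\le V(s_0)$.

In the proposed contest, every worker's continuation value is zero whenever the task is assigned, under any reports. So the contest is implementable and externality-free. Its value solves (10). ∎

If types are independent and frozen while idle, (10) is a bandit problem in which arm $j$ has discount factor $\delta-\theta^j$. The index theorem for semi-Markov bandits then applies (Gittins, Glazebrook, and Weber 2011, Chapter 2). Under pure learning, $b^j=(1-\delta+\theta^j)\pi^j$. Worker $j$'s priority is then the ordinary Gittins index of $\pi^j$ at discount factor $\delta-\theta^j$.

## 6 Conclusion

Competition for a single promotion can destroy indexability, because the principal would like to repay each worker when his rivals fail. When workers can bring about those failures, she gives up this instrument and an index contest is optimal. Verifiable performance calls for an absolute standard. Private performance calls for a lottery, with merit rewarded through access to the task.

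Three questions remain open: the optimal contest when sabotage is impossible, the case of verifiable types that jump, and the case of privately known effort costs.

## References

Bierbrauer, F., A. Ockenfels, A. Pollak, and D. Rückert (2017). Robust mechanism design and social preferences. *Journal of Public Economics* 149.

Borodin, A. N., and P. Salminen (2002). *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. Birkhäuser.

Brown, D. B., and J. E. Smith (2013). Optimal sequential exploration: Bandits, clairvoyants, and wildcats. *Operations Research* 61.

Chen, K.-P. (2003). Sabotage in promotion tournaments. *Journal of Law, Economics, and Organization* 19.

de Clippel, G., K. Eliaz, D. Fershtman, and K. Rozen (2021). On selecting the right agent. *Theoretical Economics* 16.

Doval, L. (2018). Whether or not to open Pandora's box. *Journal of Economic Theory* 175.

Durandard, T. (2023). Dynamic delegation in promotion contests. arXiv:2308.05668.

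El Karoui, N., and I. Karatzas (1997). Synchronization and optimality for multi-armed bandit problems in continuous time. *Computational and Applied Mathematics* 16.

Gittins, J., K. Glazebrook, and R. Weber (2011). *Multi-armed Bandit Allocation Indices*, 2nd ed. Wiley.

Glazebrook, K. D. (1979). Stoppable families of alternative bandit processes. *Journal of Applied Probability* 16.

Kakade, S. M., I. Lobel, and H. Nazerzadeh (2013). Optimal dynamic mechanism design and the virtual-pivot mechanism. *Operations Research* 61.

Karatzas, I. (1984). Gittins indices in the dynamic allocation problem for diffusion processes. *Annals of Probability* 12.

Ke, T. T., and J. M. Villas-Boas (2019). Optimal learning before choice. *Journal of Economic Theory* 180.

Lazear, E. P. (1989). Pay equality and industrial politics. *Journal of Political Economy* 97.

Li, J., N. Matouschek, and M. Powell (2017). Power dynamics in organizations. *American Economic Journal: Microeconomics* 9.

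Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. *Annals of Probability* 15.

McClellan, A. (2022). Experimentation and approval mechanisms. *Econometrica* 90.

Münster, J. (2007). Selection tournaments, sabotage, and participation. *Journal of Economics & Management Strategy* 16.

Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. *Econometrica* 82.

Protter, P. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer.

Sannikov, Y. (2008). A continuous-time version of the principal–agent problem. *Review of Economic Studies* 75.

Weber, R. (1992). On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2.

Whittle, P. (1980). Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society, Series B* 42.

## Appendix A

### A.1 Proofs of Lemmas 2.1 and 4.1

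Write $I=(x_-,x_+)$ and $Lf=(f'/\mathfrak s)'/\mathfrak m$, where $\mathfrak s$ and $\mathfrak m$ are the scale and speed densities. Let $\psi$ and $\varphi$ be the positive increasing and decreasing solutions of $Lf=rf$. At natural boundaries, $\psi(x_+)=\varphi(x_-)=\infty$, and $\varphi\mathfrak m$ is not integrable near $x_-$ (Borodin and Salminen 2002, Chapter II).

**Private workers.** Lemma 2.1(a) is the corresponding fact about the decreasing solution at rate $r+\theta$. Take $R=yH$. Parts (a) and (c) of Lemma 4.1 are immediate. At $b=0$, the left side of part (b) is $y(r+\theta)H+ryH+\theta H$, which is at least $rR+\theta H$.

**Verifiable workers.** Variation of constants gives, for a constant $c_0>0$,
$$u(x;m)=c_0\int_m^x\big[\psi(x)\varphi(v)-\varphi(x)\psi(v)\big]\theta(v)\mathfrak m(v)\,dv.$$
For $x>m$, this shows that $u>0$, $u_x>0$, and $u_m<0$. It also shows that $u\to\infty$ as $x\to x_+$, and as $m\to x_-$, because $\theta$ is bounded away from zero near $x_-$.

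So $P$ is well defined and smooth, with $P'=-u_m/u_x>0$. For each $y\ge0$ there is a unique $\hat m(x,y)\le x$ with $u(x;\hat m)=y$. The function $\hat m$ is continuous, and smooth for $y>0$.

The function $D(\cdot\,;m)$ is a positive multiple of $\varphi-c_1\psi$ for some $c_1>0$. Hence $D_x<0$ and $H'/H<\varphi'/\varphi$. This gives $H'<0$ and $H(x_-)=\infty$.

Define
$$\lambda(m)=-\frac{H(m)D_x(P(m);m)}{u_x(P(m);m)}>0,\qquad\ell(x;m)=H(m)D(x;m)+\lambda(m)u(x;m).$$
Then $(L-r)\ell=\lambda\theta$, and
$$\ell(m;m)=H(m),\qquad\ell_x(m;m)=H'(m),\qquad\ell(P(m);m)=\lambda(m),\qquad\ell_x(P(m);m)=0.\tag{11}$$

Differentiate the equation for $\ell$ and the first and third conditions in (11) with respect to $m$. The function $\ell_m$ solves $(L-r)\ell_m=\lambda'\theta$, with value $0$ at $m$ and value $\lambda'$ at $P(m)$. By uniqueness,
$$\ell_m=\lambda'u.\tag{12}$$

Differentiating the fourth condition gives $\ell_{xx}P'+\lambda'u_x=0$ at $P(m)$. At that point $\frac12\sigma^2\ell_{xx}=(r+\theta)\lambda>0$. So $\lambda'<0$.

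Differentiating the second condition and using (12) gives $H''(m)=\ell_{xx}(m;m)$. Therefore $(L-r)H=\lambda\theta$, that is, $k=\lambda\theta/H>0$.

Now set
$$h(x,y)=H(\hat m)D(x;\hat m)=\ell(x;\hat m)-\lambda(\hat m)y,\qquad R=H-h.$$
This proves Lemma 4.1(c), and gives $R(x,0)=0$ and $R(x,1)=H(x)$. Using (12), $\hat m_y=1/u_m$, and $\hat m_x=-u_x/u_m$, we get
$$h_y=-\lambda,\quad h_x=\ell_x,\quad h_{yy}=-\lambda'/u_m<0,\quad h_{xy}=-u_xh_{yy},\quad h_{xx}=\ell_{xx}+u_x^2h_{yy}.$$
Lemma 4.1(a) follows. Strict convexity also gives $\lambda(x)=R_y(x,0+)<R(x,1)=H(x)$, so $k<\theta$. Finally,
$$\mu h_x+\tfrac12\sigma^2(h_{xx}+2bh_{xy}+b^2h_{yy})+(ry+\theta)h_y=rh+\tfrac12\sigma^2h_{yy}(b-u_x)^2\le rh.$$
Subtracting this from $LH=(r+k)H$ proves Lemma 4.1(b).

**Lemma 2.1(b).** The function $F$ is strictly increasing because $\pi$ is. By Assumption 2, $F'/\mathfrak s$ is nondecreasing. Together these imply $F'>0$, so $\gamma>0$. Next,
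$$\tfrac12\sigma^2(H')^2\gamma'=F'LH-H'LF>0.$$
Since $F'\ge\gamma(x_-)|H'|$, while $F\ge0$ and $H(x_-)=\infty$, we must have $\gamma(x_-)=0$. The identity $\Gamma'=\gamma'H$ follows from $F'+\gamma H'=0$. ∎

### A.2 The delegation rule

Let $\hat X^1,\dots,\hat X^N$ be independent diffusions with generators $L^i$, and let
$$\hat\tau^i(z)=\inf\{s:\Gamma^i(\hat X^i_s)\le z\}.$$
The jumps of $\hat\tau^i$ correspond to excursions of $\hat X^i$ above its running minimum. A diffusion that reaches a given level immediately goes below it, so $\hat\tau^i$ has no fixed jump. By independence, almost surely no two of the $\hat\tau^i$ jump at the same level.

Put $\zeta(t)=\inf\{z:\sum_i\hat\tau^i(z)\le t\}$. There is then a unique vector $T(t)$ satisfying
$$\hat\tau^i(\zeta(t))\le T^i(t)\le\hat\tau^i(\zeta(t)-),\qquad\sum_iT^i(t)=t.$$
This is the synchronized index allocation of Mandelbaum (1987) and El Karoui and Karatzas (1997). They show that it is non-anticipative: $\{T(t)\le(s^1,\dots,s^N)\}$ depends only on the paths $\hat X^i$ up to the times $s^i$.

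Set $X^i_t=\hat X^i_{T^i(t)}$ and $\alpha^i=dT^i/dt$, and add independent exponential clocks for the private workers. Then $\Gamma^i(m^i_t)=\min\{\Gamma^i(x^i),\zeta(t)\}$, and $T^i$ grows only when this equals $\zeta(t)$. If $X^i_t>m^i_t$, then $T^i(t)$ lies strictly inside a jump interval of $\hat\tau^i$, so only worker $i$ works near $t$. These are the properties used in Section 4.5.

### A.3 Relation to Durandard's contest

His threshold is the highest target that keeps a verifiable worker willing to work at all types above $m$. This is $P(m)$: with any higher target, the worker's value has negative slope at $m$.

His index is the Gittins index of the stream $\tilde\pi$ that equals $\pi(X)$ before the threshold is reached and $rF(X_\tau)$ afterwards. Only its lower envelope matters for delegation. Define
$$f(x;m)=F(x)+\gamma(m)H(m)D(x;m)-\Gamma(m).$$
At $x=m$ we have $f=f_x=f_m=0$. On $[m,P(m)]$ we have $Lf\ge0$, and hence $f\ge0$. Moreover $(L-r)f=r\Gamma(m)-\pi$. With $X$ and $m$ frozen after promotion,
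$$e^{-rt}f(X_t;m_t)+\int_0^te^{-rs}\big(\tilde\pi_s-r\Gamma(m_s)\big)ds$$
is therefore a martingale.

Suppose the principal is charged $r\Gamma(m_s)$ per unit of time. Starting from a running minimum, no stopping rule makes a profit, and stopping at any later minimum breaks even. Starting above the minimum, stopping upon return to it makes no loss. So $r\Gamma(m_t)$ is the prevailing charge of Weber (1992), and $\Gamma(m_t)$ is the lower envelope of Durandard's index.
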